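\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Kfour}{K_4^{(3)}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bexact}{\frac{14993367693127837}{26880000000000000}}

\title{A Refinement and a Barrier for Flag-Algebra Bounds\\ on the Tur\'an Density of the Tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the bound of Jeong, Park, Im, Lee and Yang on the Tur\'an
density of the tetrahedron to
\[
  \pi(\Kfour)\;\le\;\Bexact-3\cdot10^{-32}.
\]
The gain is minute, and the result falls short of the recently reported
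values $0.557522$ and $0.55733$. We also prove that no certificate of
the kind behind their bound can establish Tur\'an's conjectured value
$5/9$, however many vertices it uses. An $m$-vertex flag-algebra
certificate with stationarity multiplier $\tau$ never gives a bound below
$5/9+10^{-15}(1+|\tau|)^{-3}m^{-114}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Kfour$ be the \emph{tetrahedron}, formed by all four triples on
four vertices, and let $\ex(n,\Kfour)$ be the largest size of a
tetrahedron-free $3$-graph on $n$ vertices. In 1941,
Tur\'an~\cite{Turan} conjectured that the density
\[
  \pi(\Kfour)=\lim_{n\to\infty}\ex(n,\Kfour)\Big/\binom n3
\]
equals $5/9$. His example has three equal classes indexed by $\Z_3$,
and its edges are the triples of the forms $012$, $001$, $112$ and
$220$. Many other examples of the same density were found by
Brown~\cite{Brown}, Kostochka~\cite{Kostochka},
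Fon-der-Flaass~\cite{FdF} and Frohmader~\cite{Frohmader}.

On the other side, Chung and Lu~\cite{ChungLu} obtained the upper bound
$(3+\sqrt{17})/12$. Razborov's flag algebras \cite{Raz07,Raz10} lowered
it to $0.561666$, and Baber~\cite{Baber} reached $0.5615$. Jeong, Park,
Im, Lee and Yang~\cite{JPILY} then gave an exact seven-vertex
certificate, verified in Lean, for
\[
  \pi(\Kfour)\le B_0:=\Bexact=0.5577889\ldots.
\]
Lidick\'y and Volec~\cite{LV} have since reported the numerical bound
$0.557522$. Their table also quotes $0.55733$ from a separate
computation. We have not seen certificates for these two values.

Our first result strengthens the theorem of \cite{JPILY}.

\begin{theorem}[main bound]\label{thm:main}
We have $\pi(\Kfour)\le B_0-3\cdot10^{-32}$.
\end{theorem}

Theorem~\ref{thm:main} shows that the certificate of \cite{JPILY} is
not tight, but its numerical effect is negligible. \emph{It does not
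reach either value reported in \cite{LV}, and so it does not improve
the best reported bound.}

The proof is arithmetic. After denominators are cleared, the coefficient
of a $3$-graph in a certificate is divisible by the order of its
automorphism group. This keeps the coefficients of certain symmetric
$3$-graphs strictly below $B_0$. A Ramsey argument shows that these
$3$-graphs occur with positive density in every extremal configuration.

Our second result concerns all certificates of the form used in
\cite{JPILY}, which we recall in Section~\ref{sec:certificates}. The
case $\tau=0$ is the plain flag-algebra method.

\begin{theorem}[barrier at $5/9$]\label{thm:barrier}
If a certificate with expansion size $m$ and stationarity multiplier
$\tau$ has bound $B$, then
\[
  B\;\ge\;\frac59+\frac{10^{-15}}{(1+|\tau|)^3\,m^{114}}.
\]
In particular, no such certificate proves Tur\'an's conjecture.
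\end{theorem}

Falgas-Ravry and Vaughan~\cite{FRV} considered a pure flag-algebra
solution unlikely, because of the many conjectured extremal
configurations. We know of no earlier proof that it is impossible.
Valid density inequalities without sum-of-squares proofs were exhibited
for graphs by Hatami and Norin~\cite{HN} and by Blekherman, Raymond,
Singh and Thomas~\cite{BRST}. Theorem~\ref{thm:barrier} does not exclude
a sequence of certificates whose bounds tend to $5/9$, or a proof that
combines a certificate with other arguments.

The obstruction is a perturbation of Tur\'an's example with edge density
$5/9+3t^3$ and tetrahedron density only $24t^4$. A certificate can lose
at most a constant multiple of the tetrahedron density on such a
$3$-graph, so its bound must exceed $5/9$. Markov's polynomial inequality
lets us estimate that constant without knowing the certificate.

\paragraph{Organization.}
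Section~\ref{sec:prelim} expresses certificates in terms of random
samples. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:barrier} proves Theorem~\ref{thm:barrier}. These two
sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. If $J$ is a $3$-graph on $[n]$, then
$e_{ijk}(J)$ is the indicator that $ijk$ is an edge. For
$U\subseteq[n]$, the induced $3$-graph $J[U]$ is relabeled by
$1,\dots,|U|$ in increasing order.

\subsection{Certificates}\label{sec:certificates}

We restate the definition of \cite[\S3.1]{JPILY}. A \emph{type} of size
$s$ is a tetrahedron-free $3$-graph $\sigma$ on $[s]$. A
\emph{$\sigma$-flag} is a tetrahedron-free $3$-graph with $s$ labeled
vertices that induce $\sigma$, taken up to label-preserving isomorphism.

Fix an \emph{expansion size} $m\ge6$, a real \emph{stationarity
multiplier} $\tau$, and finitely many \emph{blocks}. A block $b$ consists
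of a type $\sigma_b$ of size $s_b$, a list of distinct $\sigma_b$-flags
on $\ell_b$ vertices with $2\ell_b-s_b\le m$, and a positive semidefinite
matrix $Q_b=\sum_r u_{b,r}u_{b,r}^{\mathsf T}$ indexed by this list.

For $s,k\ge0$ with $s+2k\le m$, and for any $3$-graph $J$ on $[s+k]$,
define a vector $a_{s,k}(J)$ as follows. It has one coordinate for each
pair $(b,r)$ with $s_b=s$ and $\ell_b=s+k$. Regard $1,\dots,s$ as the
labeled vertices of $J$. If the resulting flag is in the list of $b$,
the coordinate is the corresponding entry of $u_{b,r}$, and otherwise it
is zero. Thus $a_{s,k}$ is invariant under permuting the last $k$
vertices, and it vanishes whenever $J$ contains a tetrahedron.

Given $s$ and $k$, put $R=[s]$, $S=[s+k]\setminus[s]$ and
$S'=[s+2k]\setminus[s+k]$. For any $3$-graph $J$ on $[m]$, set
\begin{align}
  q(J)&=\sum_{s+2k\le m}
   \bigl\langle a_{s,k}(J[R\cup S]),\,a_{s,k}(J[R\cup S'])\bigr\rangle,
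   \label{eq:q}\\
  g(J)&=e_{123}(J)+q(J)
   +3\tau\,e_{123}(J)\bigl(e_{456}(J)-e_{145}(J)\bigr).\label{eq:g}
\end{align}
Each block contributes to $q(J)$ either an entry of $Q_b$ or zero. The
\emph{coefficient} of a tetrahedron-free $m$-vertex $3$-graph $G$ is
\begin{equation}\label{eq:c}
  c_G=\frac1{m!}\sum_{\lambda}g(G^\lambda),
\end{equation}
where $\lambda$ runs over the bijections $[m]\to V(G)$ and $G^\lambda$
is the resulting copy of $G$ on $[m]$. The three terms of \eqref{eq:g}
average to the edge-density, quadratic-form and stationarity terms of
\cite[\S3.1]{JPILY}, so $c_G$ is the coefficient defined there. These
data are a \emph{certificate with bound $B$} if $c_G\le B$ for all such
$G$.

\subsection{Patterns and samples}

A \emph{pattern} $P$ is a finite set of \emph{classes} together with a
family of three-element multisets of classes, called edges. Every
$3$-graph is a pattern whose classes are its vertices. A sequence of
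classes $x_1,\dots,x_n$ \emph{spans} the $3$-graph on $[n]$ in which
$ijk$ is an edge exactly when $x_ix_jx_k$ is an edge of $P$. We call $P$
\emph{tetrahedron-free} if no sequence spans a tetrahedron. This agrees
with the usual notion when $P$ is a $3$-graph.

Let $\nu$ be a probability measure on the classes. A \emph{sample} is
the $3$-graph spanned by independent classes with distribution $\nu$.
Let $d(x)$ be the probability that a class $x$ forms an edge with two
independent random classes. Write $\rho=\E d$ for the edge density and
$\Var(d)$ for the variance of $d$ under $\nu$. For a sequence $\theta$
of $s$ classes, define
\[
  A_{s,k}(\theta;\nu)=\int a_{s,k}(\theta,w)\,\mathrm d\nu^k(w),
\]
where $a_{s,k}(\theta,w)$ is the value of $a_{s,k}$ on the $3$-graph
spanned by $(\theta,w)$. This formula also makes sense when $\nu$ does
not have total mass one.

\begin{lemma}\label{lem:sample}
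Let $J$ be an $m$-vertex sample from any pattern, and let $\mathcal T$
be the event that $J$ contains a tetrahedron. Then
\[
  \E g(J)=\rho-3\tau\Var(d)
   +\sum_{s+2k\le m}\int\|A_{s,k}(\theta;\nu)\|^2\,\mathrm d\nu^s(\theta),
  \qquad
  \E[g(J)\mathbf 1_{\mathcal T^c}]=\E[c_J\mathbf 1_{\mathcal T^c}].
\]
\end{lemma}
\begin{proof}
Given the classes at the positions in $R$, the two vectors in
\eqref{eq:q} are independent and have the same mean $A_{s,k}$. Moreover,
$\E[e_{123}e_{456}]=\rho^2$ and $\E[e_{123}e_{145}]=\E d^2$. This gives
the first identity. The second holds because relabeling preserves both
the distribution of $J$ and the event $\mathcal T$.
\end{proof}

\subsection{Stationarity constraint}

The next fact is the standard regularity of extremal configurations,
also used in \cite{Baber,JPILY}.

\begin{lemma}\label{lem:regular}
Let $H_n$ be a tetrahedron-free $3$-graph with $n$ vertices and
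$\ex(n,\Kfour)$ edges, equipped with the uniform measure. Then
$\rho\to\pi(\Kfour)$ and $\Var(d)\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
We have $\rho=6\ex(n,\Kfour)/n^3$ and $d(v)=2\deg(v)/n^2$. Delete a
vertex $v$ and add a copy of another vertex $u$, with no edge containing
both $u$ and its copy. No tetrahedron is created, and the number of edges
rises by at least $\deg(u)-\deg(v)-(n-2)$. By extremality, any two
degrees differ by at most $n-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, $m=7$. We call a seven-vertex $3$-graph $G$
\emph{symmetric} if $|\Aut(G)|$ is divisible by $24$ or by $36$. We show
that symmetric $3$-graphs cannot be avoided, turn this into a criterion
for lowering a certified bound, and apply the criterion to the
certificate of \cite{JPILY}.

\subsection{Symmetric $3$-graphs}

Recall that $R(3,3)=6$, $R(3,4)=9$ and $R(4,4)=18$ \cite{GG}, and that
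Ramsey numbers satisfy
\[
  R(k_1,\dots,k_r)\le2-r+\sum_{i=1}^rR(k_1,\dots,k_i-1,\dots,k_r),
\]
where an argument equal to $2$ may be dropped. Successive applications
give
\begin{gather*}
  R(3,3,3)\le17,\quad R(3,3,4)\le34,\quad
  R(3,4,4)\le85,\quad R(4,4,4)\le254,\\
  R(3,3,3,3)\le66,\quad R(3,3,3,4)\le166,\quad
  R(3,3,4,4)\le500,\quad R(3,4,4,4)\le1752,
\end{gather*}
and finally $R(4,4,4,4)\le7006$.

\begin{lemma}\label{lem:symmetric}
A seven-vertex sample from a tetrahedron-free pattern with
$\rho\ge0.555$ is symmetric with probability at least $9\cdot10^{-16}$.
\end{lemma}
\begin{proof}
Let $J$ be spanned by $x_1,\dots,x_7$. Let $U$ be the set of classes
that form an edge with each of the pairs $x_1x_2$, $x_1x_3$ and $x_2x_3$.

We first estimate $\nu(U)$ by a count of Moon--Moser type. Let $j\le3$
be the number of edges of $J[\{1,2,3,4\}]$. Then $\E j=4\rho$, and
$\E[j(j-1)]=12\,\E[e_{123}e_{124}]\ge12\rho^2$ by the Cauchy--Schwarz
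inequality. Since $3\cdot\mathbf 1_{j=3}\ge j(j-2)$ and
$\Prob(j=3)=4\,\E\nu(U)$, we obtain
\[
  \E\nu(U)\ge\rho(\rho-1/3)>0.123.
\]
The set $U$ is empty when $x_1x_2x_3$ is an edge. H\"older's inequality
therefore gives
\begin{equation}\label{eq:holder}
  \E\bigl[\nu(U)^4\bigr]\ge\frac{(\E\nu(U))^4}{(1-\rho)^3}
  >\frac{0.123^4}{0.445^3}>2.59\cdot10^{-3}.
\end{equation}

Now fix $x_1,x_2,x_3$ with $\nu(U)>0$. For $w,w'\in U$, possibly equal,
at most one $i\in[3]$ makes $x_iww'$ an edge, since two such indices
would give a tetrahedron. Color the pair $ww'$ by this $i$, or by $0$ if
there is none. Among any $7006$ terms from $U$, some four have all their
pairs of one color. By averaging, as in Erd\H{o}s~\cite{Erdos}, four
independent classes conditioned to lie in $U$ are monochromatic with
probability at least $\binom{7006}4^{-1}$.

Suppose that $x_4,\dots,x_7$ lie in $U$ and are monochromatic, and put
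$W=\{4,5,6,7\}$. If the color is $i\ne0$, then $W$ contains no edge of
$J$, because such an edge would form a tetrahedron with $i$. Every
permutation of $W$ is then an automorphism of $J$, so $24$ divides
$|\Aut(J)|$. If the color is $0$, then $\Aut(J)$ contains
$S_3\times\Aut(J[W])$. A $3$-graph on four vertices with $h$ edges has
$h!\,(4-h)!$ automorphisms, so this subgroup has order $144$, $36$ or
$24$. In both cases $J$ is symmetric.

The same argument applies with any triple $T\subseteq[7]$ in place of
$\{1,2,3\}$, and the $35$ resulting events are disjoint. Indeed, on the
event for $T$, every triple with exactly two vertices in $T$ is an edge,
and $T$ itself is not. Suppose that this also holds for $T'\ne T$. If
$|T\cap T'|=2$, then $T'$ is both an edge and a non-edge. Otherwise, two
vertices of $T\setminus T'$ and two of $T'\setminus T$ form a
tetrahedron.

Since $\binom{7006}4<1.004\cdot10^{14}$, it follows from
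\eqref{eq:holder} that $J$ is symmetric with probability at least
\[
  \frac{35\cdot2.59\cdot10^{-3}}{1.004\cdot10^{14}}>9\cdot10^{-16}.
  \qedhere
\]
\end{proof}

\subsection{Refinement criterion}

\begin{proposition}\label{prop:criterion}
Consider a seven-vertex certificate with bound $B$ in which $\tau$ and
all entries of the matrices $Q_b$ lie in $\frac1D\Z$, for a positive
integer $D$. Let $B'$ be the largest element of
$\frac1{210D}\Z\cup\frac1{140D}\Z$ that is at most $B$. Then
\[
  \pi(\Kfour)\le B-9\cdot10^{-16}\,(B-B').
\]
\end{proposition}
\begin{proof}
By \eqref{eq:g}, the function $Dg$ is integer-valued. In \eqref{eq:c},
each copy of $G$ on $[7]$ arises from exactly $|\Aut(G)|$ bijections.
Hence $5040D\,c_G$ is an integer multiple of $|\Aut(G)|$. As
$5040=24\cdot210=36\cdot140$, every symmetric $G$ satisfies $c_G\le B'$.

Let $J$ be a sample from the $3$-graph $H_n$ of Lemma~\ref{lem:regular}.
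Since $\pi(\Kfour)\ge5/9$, we have $\rho\ge0.555$ for large $n$.
Lemmas~\ref{lem:sample} and~\ref{lem:symmetric} then give
\[
  \rho-3\tau\Var(d)\le\E c_J\le B-9\cdot10^{-16}\,(B-B').
\]
The left side tends to $\pi(\Kfour)$ by Lemma~\ref{lem:regular}.
\end{proof}

\subsection{The seven-vertex certificate}

The following result is our only computer-assisted input.

\begin{theorem}[{\cite[\S3.2 and Proposition~3.2]{JPILY}}]\label{thm:source}
There is a seven-vertex certificate with bound $B_0$ in which $\tau$ and
all entries of the matrices $Q_b$ lie in $\frac1D\Z$, where
$D=(8\cdot10^6)^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $420D=2.688\cdot10^{16}$, so $B_0=N/(420D)$ with
$N=14993367693127837$. The integer $N$ is odd and has digit sum $88$, so
it is divisible by neither $2$ nor $3$. Every element of
$\frac1{210D}\Z\cup\frac1{140D}\Z$ has the form $N'/(420D)$ with $N'$
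divisible by $2$ or $3$. Thus $B_0-B'\ge1/(420D)$, and
Proposition~\ref{prop:criterion} gives
\[
  \pi(\Kfour)\le B_0-\frac{9\cdot10^{-16}}{2.688\cdot10^{16}}
  <B_0-3\cdot10^{-32}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:barrier}}\label{sec:barrier}

Fix a certificate with expansion size $m$, multiplier $\tau$ and bound
$B$, and put $K=1+|\tau|$. Let $P_0$ be Tur\'an's pattern, with classes
$0,1,2$ and edges $012,001,112,220$, and let $\mu$ be the uniform measure
on its classes. This pattern is tetrahedron-free, and $d$ is identically
$5/9$ on it. Hence $B\ge5/9$ by Lemma~\ref{lem:sample}. We may assume that
$B\le1$.

\subsection{A perturbation of Tur\'an's construction}

Define a pattern $P$ with classes $0,1,2,X,Y$, where $X$ is a modified
part of class $1$ and $Y$ is a part of class $0$. A multiset containing
$X$ exactly twice is an edge if and only if its third member is $1$ or
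$Y$. Any other multiset is an edge if and only if it becomes an edge of
$P_0$ under the substitution $X\mapsto1$, $Y\mapsto0$.

Redirecting the neighborhoods of pairs inside a class in this way is the
move behind the examples of Brown~\cite{Brown} and
Kostochka~\cite{Kostochka}. Those examples also redirect the pairs inside
$Y$, which destroys all tetrahedra. We leave those pairs unchanged.

For $0<t<1/6$, equip $P$ with the probability measure
\[
  \mu_t=\mu+t\eta,\qquad \eta=\delta_X-\delta_1+2\delta_Y-2\delta_0,
\]
where $\delta_x$ is the unit mass at $x$.

\begin{lemma}\label{lem:construction}
Four classes of $P$ span a tetrahedron if and only if they are $X,X,Y,Y$
in some order. Under $\mu_t$, we have $\rho=5/9+3t^3$ and
$\Var(d)\le4t^4$.
\end{lemma}
\begin{proof}
A tetrahedron must use $X$ at least twice, since $P_0$ is
tetrahedron-free. It cannot use $X$ three times, since $XXX$ is not an
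edge. Its other two classes $v,w$ therefore belong to $\{1,Y\}$, and
$Xvw$ must be an edge. As $111$ and $011$ are not edges of $P_0$ while
$001$ is, this happens exactly when $v=w=Y$.

The substitution sends $\mu_t$ to $\mu$, so only triples containing $X$
exactly twice affect the comparison with $P_0$. The classes completing
$XX$ to an edge have measure $(1/3-t)+2t=1/3+t$, instead of $1/3$. Hence
$\rho=5/9+3t^2\cdot t$ and $d(X)=5/9+2t\cdot t$. Every other class $v$
satisfies $|d(v)-5/9|\le t^2$. Thus $\Var(d)\le\E(d-5/9)^2\le4t^4$.
\end{proof}

\subsection{Bounding the quadratic forms}

We need to control $q$ on samples that contain a tetrahedron, where the
coefficient inequalities say nothing directly. We do so by comparison
with tetrahedron-free patterns.

For such a pattern with a probability measure $\nu$,
Lemma~\ref{lem:sample} and $\Var(d)\le1/4$ show that each integral
$\int\|A_{s,k}\|^2\,\mathrm d\nu^s$ is at most $B+3|\tau|/4\le K$. The
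integral is homogeneous in $\nu$ of degree $s+2k\le m$. Consequently, for
every measure $\nu$ of total mass at most $1+1/m$ on a tetrahedron-free
pattern,
\begin{equation}\label{eq:norm}
  \int\|A_{s,k}(\theta;\nu)\|^2\,\mathrm d\nu^s(\theta)\le3K.
\end{equation}
We also use Markov's inequality \cite[\S5.1]{BE}: a real polynomial $f$
of degree at most $m$ satisfies
\begin{equation}\label{eq:markov}
  |f'(0)|\le\frac{2m^2}{h}\max_{[0,h]}|f|\qquad(h>0).
\end{equation}
Taking inner products with unit vectors extends \eqref{eq:markov} to
polynomials with values in a Hilbert space.

\begin{lemma}\label{lem:conditional}
Let $I\subseteq[m]$, and fix a class $x_i$ of $P$ for each $i\in I$.
Choose the remaining $x_i$ independently with distribution $\mu$, and
let $J$ be spanned by $x_1,\dots,x_m$. Then
\[
  |\E q(J)|\le3Km^2\,(2m^4)^{2|I|}.
\]
\end{lemma}
\begin{proof}
Fix $s$ and $k$. Let $\bar a$ be the conditional expectation of
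$a_{s,k}(J[R\cup S])$ given $(x_i)_{i\in R}$. We regard $\bar a$ as an
element of the space of vector-valued functions of
$(x_i)_{i\in R\setminus I}$, with the $L^2$ norm $\|\cdot\|_2$ given by
$\mu$. We claim that
\begin{equation}\label{eq:abar}
  \|\bar a\|_2\le\sqrt{3K}\,(2m^4)^{|I|}.
\end{equation}

Put $I'=I\cap(R\cup S)$. If the classes $x_i$ with $i\in I'$ include $X$
twice and $Y$ twice, then $J[R\cup S]$ always contains a tetrahedron, and
$\bar a=0$. Assume that they do not.

Form a pattern $P'$ with classes $0,1,2$ and a new class $v_i$ for each
$i\in I'$. A multiset is an edge of $P'$ if it repeats no $v_i$ and
becomes an edge of $P$ under $v_i\mapsto x_i$. A tetrahedron in $P'$
cannot repeat any $v_i$. By Lemma~\ref{lem:construction}, it would
therefore need four distinct indices in $I'$ with classes $X,X,Y,Y$.
Hence $P'$ is tetrahedron-free.

For $z\in[0,m^{-2}]^{I'}$, the measure
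$\nu_z=\mu+\sum_{i\in I'}z_i\delta_{v_i}$ on $P'$ has mass at most
$1+1/m$. Let $\theta_i=v_i$ for $i\in R\cap I$, let $\theta_i=x_i$ for
$i\in R\setminus I$, and define
\[
  \Phi(z)=\Bigl(\prod_{i\in R\cap I}z_i\Bigr)A_{s,k}(\theta;\nu_z).
\]
Restricting the integral in \eqref{eq:norm} to these sequences $\theta$
gives
\[
  \Bigl(\prod_{i\in R\cap I}z_i\Bigr)\|A_{s,k}(\theta;\nu_z)\|_2^2\le3K.
\]
Since each $z_i\le1$, it follows that $\|\Phi(z)\|_2\le\sqrt{3K}$.

The polynomial $\Phi$ has degree at most $k+1\le m$ in each variable.
Applying \eqref{eq:markov} with $h=m^{-2}$ once in each variable shows
that its coefficient at $\prod_{i\in I'}z_i$ has norm at most
$\sqrt{3K}\,(2m^4)^{|I'|}$. This coefficient is obtained by placing each
$v_i$ with $i\in S\cap I$ at exactly one of the $k$ unlabeled positions,
and averaging the other unlabeled positions over $\mu$. No $v_i$ is
repeated in such a term, so the spanned $3$-graph is the same as in $P$.
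By the symmetry of $a_{s,k}$, the coefficient equals
$\frac{k!}{(k-|S\cap I|)!}\,\bar a$. This proves \eqref{eq:abar}.

The same estimate holds for the function $\bar a'$ defined using $S'$.
By conditional independence, the $(s,k)$ term of $\E q(J)$ is
$\E\langle\bar a,\bar a'\rangle$, whose absolute value is at most
$3K(2m^4)^{2|I|}$. There are at most $(m+1)(m/2+1)\le m^2$ pairs $(s,k)$.
\end{proof}

\subsection{The lower bound on $B$}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Set $t=10^{-5}K^{-1}m^{-38}$. Let $J$ be an $m$-vertex sample from
$(P,\mu_t)$, and let $\mathcal T$ be the event that it contains a
tetrahedron. By Lemma~\ref{lem:construction}, $\mathcal T$ occurs exactly
when $X$ and $Y$ are each drawn at least twice. In particular,
\[
  \Prob(\mathcal T)\le\binom m4\cdot24t^4\le m^4t^4.
\]

Expand the product measure as
\[
  \mu_t^{\otimes m}=\sum_{I\subseteq[m]}t^{|I|}\,
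   \eta^{\otimes I}\otimes\mu^{\otimes([m]\setminus I)}.
\]
The measure $\mu$ gives no mass to $X$ or $Y$. In the term indexed by
$I$, the event $\mathcal T$ is therefore determined by the classes at the
positions in $I$, and it requires $|I|\ge4$. The total variation norm of
$\eta$ is $6$, so Lemma~\ref{lem:conditional} yields
\[
  \bigl|\E[q(J)\mathbf 1_{\mathcal T}]\bigr|
  \le3Km^2\sum_{j\ge4}\binom mj(6t)^j(2m^4)^{2j}
  \le3Km^2\sum_{j\ge4}\frac{(24m^9t)^j}{j!}
  \le82944\,Km^{38}t^4.
\]
The last step uses $24m^9t\le1$ and $\sum_{j\ge4}1/j!<1/12$.

The other terms of \eqref{eq:g} add up to at most $1+3|\tau|\le3K$.
Together with the second identity of Lemma~\ref{lem:sample} and $B\ge0$,
this gives
\[
  \E g(J)\le B+3Km^4t^4+82944\,Km^{38}t^4.
\]
On the other hand, the first identity of Lemma~\ref{lem:sample} and
Lemma~\ref{lem:construction} give
\[
  \E g(J)\ge\frac59+3t^3-12Kt^4.
\]
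Combining these estimates, we conclude that
\[
  B\ge\frac59+3t^3-10^5Km^{38}t^4=\frac59+2t^3
  \ge\frac59+\frac{10^{-15}}{K^3m^{114}}.\qedhere
\]
\end{proof}

\paragraph{Data and code availability.}
No new computer calculation is used. Theorem~\ref{thm:main} depends on
the certificate distributed with \cite{JPILY}, which we have not
rechecked. Theorem~\ref{thm:barrier} does not depend on it.

\end{document}
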